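# The optimal maximum load in memory constrained balanced allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sequential allocation model in which $n$ balls are placed in $n$ bins. Each ball is offered $k$ uniformly random bins, and a dispatcher with $m$ bits of memory must immediately select one of them.

We determine the smallest maximum load that these resources allow. For all $2\le k\le n$ and $m\ge\log^2 n$, it is of order
$$1+\frac{\log\log n}{\log k}+\min\Big\{\frac{n}{km},\ \frac{\log n}{\log\log n}\Big\}.$$
We also show that if $km\le n/(\log n)^{22}$, then asymptotically no policy improves on purely random allocation, even by a single ball. This proves, in a stronger form, a lower bound proposed by Alon, Gurel-Gurevich and Lubetzky, and answers their question about the case $km=\sqrt n$.

**Contents.** 1. Introduction · 2. Notation · 3. Model and main results · 4. Allocation policies and lower bounds in the literature · 5. Proof of the main results · 6. Conclusions and future work · Appendices A and B

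## 1. Introduction

Hash tables, storage systems and server farms all spread a stream of items over many locations, one item at a time. In the standard abstraction, $n$ balls are placed in $n$ bins, each ball comes with $k$ random candidate bins, and the goal is to keep the fullest bin small.

A dispatcher that remembers nothing can simply take the first candidate. This random allocation has maximum load $(1+o(1))\log n/\log\log n$ [7]. A dispatcher that remembers every load can take the least loaded candidate, which reduces the maximum to about $\log\log n/\log k$ [3], but uses a number of bits that is linear in $n$.

What is the best maximum load that can be achieved with $m$ bits? This problem is due to Benjamini, and was studied by Benjamini and Makarychev [4] and by Alon, Gurel-Gurevich and Lubetzky [1]. The latter identified the ratio
$$r=\frac n{km}$$
as the relevant parameter. For $k=\Omega(\log n)$ and $m=\Omega(\log^2n)$, they placed the optimal load between $\Omega(\log\log r)$ and $O(1+r)$. In their concluding section they proposed that the lower bound could be raised to $(1+o(1))\log r/\log\log r$, and asked whether a dispatcher with $km=\sqrt n$ can outperform random allocation. Section 4 reviews these results in more detail.

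### 1.1. Our contribution

We show that the maximum load of every policy grows linearly in $r$, until it reaches that of random allocation. This is almost exponentially larger than the bound proposed in [1]. We give a matching policy for every $k\ge2$, and so determine the tradeoff up to absolute constants. For example, $\Theta(n/\log\log n)$ bits are necessary and sufficient to obtain load $O(\log\log n)$ with two choices.

When $r\ge(\log n)^{22}$, we prove more: random allocation is asymptotically optimal in the stochastic order. In particular, the question of [1] has a negative answer.

Our starting point is an idea of Gamarnik, Tsitsiklis and Zubeldia [6], who bounded the queueing delay of symmetric dispatching policies. They showed that a small memory can single out only a few *distinguished* servers. In a run of arrivals that is too long for the memory, some job must then go to a server about which nothing useful is known. Our policies need not be symmetric, and we need many balls in one bin rather than a single collision. We therefore define the distinguished bins using the memory states at both ends of a run. With this definition, most balls still go to undistinguished bins, and different runs become independent.

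### 1.2. Outline of the paper

Section 2 fixes notation, and Section 3 contains the model and the theorems. Section 4 compares them with earlier work. The proofs are in Section 5, except for the matching policy and a classical estimate, which are in the appendices. Section 6 lists some remaining questions.

## 2. Notation

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms are natural unless a base is shown. For a function $f$ on $[n]$ and $A\subset[n]$, we let $f(A)=\sum_{j\in A}f(j)$. Asymptotic notation refers to $n\to\infty$, and is uniform over $k$, $m$, and the policy.

Let $I_1,\dots,I_n$ be indicators adapted to a filtration $(\mathcal F_t)$. The Azuma–Hoeffding inequality gives, for $x>0$,
$$\mathbb P\Big(\sum_t\big(I_t-\mathbb E[I_t\mid\mathcal F_{t-1}]\big)\ge x\Big)\le e^{-2x^2/n}.\tag{2.1}$$
If $\mathbb E[I_t\mid\mathcal F_{t-1}]\le p$ for all $t$, then $\sum_tI_t$ is stochastically dominated by a binomial variable with parameters $n$ and $p$. The inequalities of Chernoff and Chebyshev then give
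$$\mathbb P\Big(\sum_tI_t\ge x\Big)\le\Big(\frac{enp}{x}\Big)^x\quad\text{for }x\ge np,\tag{2.2}$$
$$\mathbb P\Big(\sum_tI_t>np+x\Big)\le\frac{np}{x^2}\quad\text{for }x>0.\tag{2.3}$$

## 3. Model and main results

### 3.1. Modeling assumptions

Balls $1,\dots,n$ arrive in order. Ball $t$ comes with a vector of choices $\mathbf C_t\in[n]^k$. These vectors are independent and uniformly distributed. The destination $D_t$ of the ball must be an entry of $\mathbf C_t$, and is never changed. The maximum load is
$$N_{\max}=\max_{j\in[n]}\big|\{t:D_t=j\}\big|.$$
We write $N^{\rm rand}_{\max}$ for the maximum load when the destinations are independent and uniform.

### 3.2. Memory-based allocation policies

Let $k,m\ge1$ be integers. A **$(k,m)$-policy** has a memory state $M_t\in[2^m]$, with $M_0$ fixed, and acts according to
$$(D_t,M_t)=f_t(M_{t-1},\mathbf C_t,\xi).$$
Here the $f_t$ are arbitrary measurable functions, and $\xi$ is a random seed, independent of the choices.

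Thus the policy is charged only for what it remembers about earlier balls. The clock, the seed and all computation are free. No symmetry is assumed.

### 3.3. Load bounds for memory constrained policies

**Theorem 3.1 (Lower bound).** *For all sufficiently large $n$, all $k,m\ge1$, and every $(k,m)$-policy, with probability at least $1-1/n$,*
$$N_{\max}\ge\min\Big\{2^{-22}\frac n{km},\ \frac{\log n}{\log\log n}\Big\}.$$

Since $r\le n$, the right-hand side is at least $\log r/\log\log r$ for all large $r$. This gives the bound proposed in [1].

**Theorem 3.2 (Optimality of random allocation).** *There is a sequence $\delta_n\to0$ such that, whenever $km\le n/(\log n)^{22}$, every $(k,m)$-policy satisfies*
$$\mathbb P(N_{\max}\ge L)\ge\mathbb P(N^{\rm rand}_{\max}\ge L)-\delta_n\qquad\text{for every integer }L.$$

Let $\mathrm{OPT}(n,k,m)$ be the least $L$ such that some $(k,m)$-policy has $\mathbb P(N_{\max}\le L)\ge1/2$.

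**Theorem 3.3 (The choice–memory tradeoff).** *Uniformly over $2\le k\le n$ and $m\ge\log^2n$,*
$$\mathrm{OPT}(n,k,m)=\Theta\Big(1+\frac{\log\log n}{\log k}+\min\Big\{\frac n{km},\frac{\log n}{\log\log n}\Big\}\Big).$$
*Both the upper and the lower bound hold with probability $1-o(1)$.*

**Remark 3.1.** The proofs of Theorems 3.1 and 3.2 use only two properties of the choices: they are independent across balls, and each bin appears in $\mathbf C_t$ with probability at most $k/n$. These theorems therefore also cover sampling without replacement, or taking one choice from each of $k$ equal groups.

## 4. Allocation policies and lower bounds in the literature

### 4.1. Policies

**Greedy allocation.** Choosing a least loaded candidate is optimal when memory is unlimited [3]. It can be implemented with $2n$ bits [1].

**Clustering.** Benjamini and Makarychev [4] run greedy allocation on clusters of $\log\log n$ bins. With $k=2$, this gives load $O(\log\log n)$ using $O(n\log\log\log n/\log\log n)$ bits.

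**Tracking blocks of bins.** The policy of [1] tracks a few blocks of bins at different resolutions. It achieves load $O(1+r)$ when $k=\Omega(\log n)$ and $m=\Omega(\log^2n)$. In that range, the upper bound in Theorem 3.3 is theirs. Appendix A combines their idea with clustering to cover all $k\ge2$.

### 4.2. Lower bounds

For $k=2$ and $m=n^{1-\delta}$, the bound in [4] is $\delta\log n/(2\log\log n)$. For $m\ge\log n$, the two bounds in [1] are
$$\Omega(\log\log r)\qquad\text{and}\qquad(1+o(1))\frac{\log(n/m)}{\log\log(n/m)+\log k}.$$
For policies with no memory and $k\le n\log\log n/\log n$, that paper also proves the bound $(1-o(1))\log n/\log\log n$. In a related problem, Menuhin and Naor [9] show that if a dealer with $m$ bits generates a permutation, then $\Omega(n/m)$ of its entries can be guessed in expectation.

The bounds of [1, 4] for policies with memory hold in a relaxed model, in which an observer who sees all the loads gives the dispatcher $m$ bits of advice before each ball. In that model, two choices and $n^{1-\delta}$ bits achieve load $O(\delta\log n/\log\log n)$ [4, Theorem 1.2]. Hence Theorems 3.1 and 3.2 are false for advice. Their proofs must use the fact that the dispatcher updates its own memory.

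### 4.3. Memory, choices, and maximum load

The table compares the bounds in some representative cases, all with $m\ge\log^2n$.

| Resources | Earlier lower bound | Optimal load |
|---|---|---|
| $k=2$, $m=n^{1-\delta}$ | $(\delta+o(1))\log n/\log\log n$ | that of random allocation |
| $k=m=n^{1/4}$ | $\Omega(\log\log n)$ | that of random allocation |
| $k=2$, $m=n/\log n$ | $\Omega(\log\log n)$ | $\Theta(\log n/\log\log n)$ |
| $k\ge\log n$, $3\le r\le\log n/\log\log n$ | $\Omega(\log\log r)$ | $\Theta(r)$ |

## 5. Proof of the main results

Our lower bounds are uniform over policies. By conditioning on the seed, we may therefore assume that the policy is deterministic.

The argument has four steps. In Section 5.1 we cut the balls into blocks, condition on the memory states between blocks, and show that few balls go to distinguished bins. In Section 5.2 we deduce that, unless the load is already large, many bins are substantially *exposed* to the remaining balls. In Section 5.3 we divide this exposure among a few independent groups of blocks. In Section 5.4 we replace these groups, one at a time, by groups that hit the bins independently. Section 5.5 derives the theorems.

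Several ingredients come from elsewhere. Conditioning on intermediate states to create independence is standard for small-space sources [8]. Union bounds over memory states appear in [1, 4]. The grouping resembles color coding [2], and the replacement is Lindeberg's method, combined with a comparison in the spirit of decoupling [5].

### 5.1. Finite memory distinguishes few bins

Fix $\epsilon\in(0,1/4]$, and set
$$\ell=\Big\lceil\frac m\epsilon\Big\rceil,\qquad\tau=\frac{16k}{\epsilon n},\qquad\eta=\ell\tau\le\frac{32\,km}{\epsilon^2n}.\tag{5.1}$$
Divide the balls into $B=\lceil n/\ell\rceil$ consecutive **blocks**, all of length $\ell$ except possibly the last. Let
$$\mathbf S=(M_\ell,M_{2\ell},\dots,M_{(B-1)\ell}).$$
This vector takes at most $2^{m(B-1)}\le2^{\epsilon n}$ values.

Let $\mathcal F_t$ be the $\sigma$-field generated by $\mathbf S,D_1,\dots,D_t$. Define
$$P_t(j)=\mathbb P(D_t=j\mid\mathcal F_{t-1}),\qquad R_t=\{j:P_t(j)>\tau\}.$$
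We call the bins in $R_t$ **distinguished** for ball $t$. Since $\mathbf S$ includes future memory states, $P_t(j)$ can be much larger than $k/n$. For instance, it equals one if $D_t=j$ and the policy stores $D_t$ until the next entry of $\mathbf S$.

**Lemma 5.1.** *Conditionally on $\mathbf S$, the sequences of destinations in different blocks are independent. In particular, $P_t$ depends only on $\mathbf S$ and the earlier destinations in the block of $t$.*

*Proof.* Fix a possible value $\mathbf s$ of $\mathbf S$, and let $s_0=M_0$. The event $\{\mathbf S=\mathbf s\}$ is the intersection, over $b<B$, of the events that block $b$, when started in state $s_{b-1}$, ends in state $s_b$. Each of these depends only on the choices in one block. Conditioning on their intersection therefore keeps the choices in different blocks independent. On this event, the destinations in block $b$ are a function of $s_{b-1}$ and the choices in that block. ∎

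**Proposition 5.2.** *We have $\mathbb P\big(|\{t:D_t\in R_t\}|\ge\epsilon n\big)\le e^{-\epsilon n}$.*

*Proof.* For a fixed value $\mathbf s$ and a history $\mathbf d\in[n]^{t-1}$, let
$$R(\mathbf s,\mathbf d)=\big\{j:\mathbb P\big(D_t=j\mid\mathbf S=\mathbf s,\ (D_1,\dots,D_{t-1})=\mathbf d\big)>\tau\big\}.$$
We take this set to be empty if the conditioning event has probability zero. It always has at most $1/\tau$ elements.

Let $R_t^{\mathbf s}=R(\mathbf s,(D_1,\dots,D_{t-1}))$. This set is defined whether or not $\mathbf S=\mathbf s$, and is determined by $\mathbf C_1,\dots,\mathbf C_{t-1}$. As $D_t$ is an entry of $\mathbf C_t$,
$$\mathbb P(D_t\in R^{\mathbf s}_t\mid\mathbf C_1,\dots,\mathbf C_{t-1})\le\frac k{n\tau}=\frac\epsilon{16}.$$
By (2.2), the probability that $D_t\in R_t^{\mathbf s}$ for at least $\epsilon n$ balls is at most $(e/16)^{\epsilon n}$. Finally, $R_t=R_t^{\mathbf S}$, so a union bound over $\mathbf s$ gives the estimate $(e/8)^{\epsilon n}\le e^{-\epsilon n}$. ∎

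### 5.2. Lower bound on the exposure of the bins

Define the **exposure** of bin $j$ to ball $t$, to block $b$, and to all balls, by
$$q_t(j)=P_t(j)\mathbf 1\{j\notin R_t\},\qquad X_b(j)=\sum_{t\text{ in block }b}q_t(j),\qquad X(j)=\sum_bX_b(j).$$
Then
$$q_t(j)\le\tau\le\eta,\qquad X_b(j)\le\eta,\qquad X_b([n])\le\ell.\tag{5.2}$$

**Lemma 5.3.** *For every $a>0$, the event*
$$\mathcal E_a=\Big\{\sum_j\min\{X(j),a\}+N_{\max}\cdot|\{j:X(j)>a\}|\ge(1-2\epsilon)n\Big\}$$
*has probability at least $1-2e^{-2\epsilon^2n}$.*

*Proof.* Let $I_t$ indicate that $D_t\notin R_t$ and $\sum_{s\le t}q_s(D_t)\le a$. Since $q_1,\dots,q_t$ are $\mathcal F_{t-1}$-measurable,
$$\sum_t\mathbb E[I_t\mid\mathcal F_{t-1}]=\sum_j\sum_tq_t(j)\,\mathbf 1\Big\{\sum_{s\le t}q_s(j)\le a\Big\}\le\sum_j\min\{X(j),a\}.$$
By (2.1), $\sum_tI_t$ exceeds the right-hand side by $\epsilon n$ or more with probability at most $e^{-2\epsilon^2n}$.

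A ball with $I_t=0$ either goes to a distinguished bin, or goes to a bin with $X(j)>a$. By Proposition 5.2, there are fewer than $\epsilon n$ balls of the first kind, except with probability $e^{-\epsilon n}\le e^{-2\epsilon^2n}$. There are at most $N_{\max}|\{j:X(j)>a\}|$ balls of the second kind. The three counts cover all $n$ balls. ∎

### 5.3. Dividing the exposure among independent groups

Fix $a>0$ and an integer $Q$ such that $\theta=a/Q\le1/2$. Give the blocks independent uniform **colors** in $[Q]$, independently of the allocation. Each ball inherits the color of its block.

We stop counting the exposure of a bin to a color before it exceeds $\theta$. For a ball $t$ of color $i$, let
$$\tilde q_t(j)=q_t(j)\,\mathbf 1\Big\{\sum_{s\le t,\ s\text{ of color }i}q_s(j)\le\theta\Big\}.$$
Set
$$Y_i(j)=\sum_{t\text{ of color }i}\tilde q_t(j)\le\theta,\qquad Y(j)=\sum_{i=1}^QY_i(j),\qquad\Delta(j)=\min\{X(j),a\}-Y(j).$$
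We have $\Delta(j)\ge0$, since $Y(j)\le X(j)$ and $Y(j)\le Q\theta=a$. The next lemma shows that little exposure is lost.

**Lemma 5.4.** *For every $j$, we have $\mathbb E[\Delta(j)\mid\mathcal F_n]\le\sqrt{aQ\eta}+Q\eta$.*

*Proof.* Condition on $\mathcal F_n$, so that only the colors are random. Let $x=\min\{X(j),a\}$, and choose weights $0\le w_b\le X_b(j)$ with sum $x$. The total weight $W_i$ of the blocks of color $i$ has mean $x/Q\le\theta$. By (5.2), its variance is at most $\sum_bw_b^2/Q\le a\eta/Q$.

Exposure grows in steps of size at most $\eta$, so
$$Y_i(j)\ge\min\{W_i,\theta-\eta\}\ge\frac xQ-\Big|W_i-\frac xQ\Big|-\eta.$$
Sum over $i$, and use $\mathbb E|W_i-x/Q|\le\sqrt{a\eta/Q}$. ∎

Say that ball $t$ **scores in bin $j$** if $D_t=j$ and $\tilde q_t(j)>0$. Let $H_i$ be the set of bins in which some ball of color $i$ scores. Since $\tilde q_t(j)$ is either $0$ or $P_t(j)$,
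$$\mathbb P(t\text{ scores in }j\mid\mathcal F_{t-1},\text{ colors})=\tilde q_t(j).\tag{5.3}$$

We compare $H_i$ with an idealized set. Fix $\kappa\in\{1/4,1\}$. Take independent uniform variables $U_{ij}$ on $[0,1]$, independent of everything else, and let
$$G_i=\{j:U_{ij}<\kappa Y_i(j)\}.$$
Write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation given $\mathbf S$ and the colors. By Lemma 5.1, the triples $(H_i,Y_i,G_i)$, $i\in[Q]$, are independent under $\mathbb P^*$.

**Lemma 5.5.** *Fix a color $i$ and a nonrandom set $A\subset[n]$.*

*(a) If $\kappa=1/4$, then $\mathbb E^*\exp\big(|A\cap G_i|-|A\cap H_i|\big)\le1$.*

*(b) If $\kappa=1$, then $\mathbb P^*(A\cap H_i=\emptyset)\le\mathbb P^*(A\cap G_i=\emptyset)+\theta^2|A|^2$.*

*(c) If $|A|\le2$, then $\mathbb P^*(A\subset H_i)$ and $\mathbb P^*(A\subset G_i)$ are both at most $\theta^{|A|}$.*

*Proof.* Only balls of color $i$ are considered in this proof.

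(a) Let $I_t$ indicate that ball $t$ scores in a bin of $A$ in which no earlier ball has scored. Let $\gamma_t=\mathbb E^*[I_t\mid\mathcal F_{t-1}]$ and $h=\sum_tI_t=|A\cap H_i|$. By (5.3),
$$\sum_t\gamma_t\ge Y_i(A\setminus H_i)\ge Y_i(A)-\theta h.$$
Moreover, $\mathbb E^*[2^{-I_t}\mid\mathcal F_{t-1}]=1-\gamma_t/2\le e^{-\gamma_t/2}$, so that $\mathbb E^*\big[2^{-h}e^{\sum_t\gamma_t/2}\big]\le1$. Since $\log2+\theta/2\le1$, we obtain
$$\mathbb E^*\exp\big(Y_i(A)/2-h\big)\le1.$$
Averaging $e^{|A\cap G_i|}$ over the variables $U_{ij}$ alone gives at most $e^{(e-1)Y_i(A)/4}\le e^{Y_i(A)/2}$. This proves (a).

(b) Let $\rho$ be the first ball that scores in $A$, with $\rho=\infty$ if there is none. By (5.3),
$$p:=\mathbb P^*(\rho<\infty)=\mathbb E^*\sum_{t\le\rho}\tilde q_t(A)\le\theta|A|.$$
Also, $\sum_{t>\rho}\tilde q_t(A)\le\theta|A|\,\mathbf 1\{\rho<\infty\}$. Therefore
$$\mathbb P^*(A\cap G_i\ne\emptyset)\le\mathbb E^*Y_i(A)\le p+\theta|A|p\le p+\theta^2|A|^2,$$
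which is (b).

(c) For $G_i$, the claim follows from $Y_i(j)\le\theta$. For $H_i$, consider the martingales
$$V_t(j)=\theta+\sum_{s\le t}\big(\mathbf 1\{s\text{ scores in }j\}-\tilde q_s(j)\big).$$
Their final values satisfy $V_n(j)\ge\mathbf 1\{j\in H_i\}$, which settles $|A|=1$. A ball cannot score in two bins, so for $j\ne j'$ the increments have conditional covariance $-\tilde q_t(j)\tilde q_t(j')\le0$. Thus $V_t(j)V_t(j')$ is a supermartingale, and $\mathbb E^*[V_n(j)V_n(j')]\le\theta^2$. ∎

### 5.4. Comparison with an independent allocation

Fix an integer $L\ge1$. For $0\le i\le Q$, let $Z_i$ be the number of bins that belong to at least $L$ of the sets
$$H_1,\dots,H_i,\ G_{i+1},\dots,G_Q.$$
Different colors use different balls, so
$$N_{\max}<L\quad\Longrightarrow\quad Z_Q=0.\tag{5.4}$$
At the other end of the sequence, the bins behave independently.

**Lemma 5.6.** *Given $\mathcal F_n$ and the colors, $Z_0$ is a sum of $n$ independent indicators, whose means satisfy*
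$$\pi_j\ge(1-\kappa\theta)^Q\,\frac{\kappa^L\big((Y(j)-L\theta)^+\big)^L}{L!}.$$

*Proof.* Different bins use different variables $U_{ij}$, which gives independence. The probability that $j$ lies in exactly $L$ of the sets $G_i$ is at least
$$(1-\kappa\theta)^Q\,\frac{\kappa^L}{L!}\sum_{i_1,\dots,i_L\text{ distinct}}Y_{i_1}(j)\cdots Y_{i_L}(j).$$
Sum over $i_L$, then over $i_{L-1}$, and so on. Each sum omits fewer than $L$ colors, and is therefore at least $(Y(j)-L\theta)^+$. ∎

**Proposition 5.7.**

*(a) If $\kappa=1/4$, then $\mathbb P(Z_0-Z_Q\ge x)\le Qe^{-x/Q}$ for all $x>0$.*

*(b) If $\kappa=1$ and $\nu=na^{L-1}/(L-1)!$, then*
$$\mathbb P(Z_Q=0\mid\mathbf S)\le\mathbb P(Z_0=0\mid\mathbf S)+\frac{a^2(\nu+\nu^2)}Q.$$

*Proof.* Fix $i\in[Q]$, and consider the sets $H_1,\dots,H_{i-1},G_{i+1},\dots,G_Q$. Let $O_i$ be the number of bins that lie in at least $L$ of them, and let $A_i$ be the set of bins that lie in exactly $L-1$. Then
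$$Z_{i-1}=O_i+|A_i\cap G_i|,\qquad Z_i=O_i+|A_i\cap H_i|.$$
Under $\mathbb P^*$, the pair $(O_i,A_i)$ is independent of $(H_i,G_i)$. We may therefore condition on it and apply Lemma 5.5 with $A=A_i$.

(a) Lemma 5.5(a) gives $\mathbb E\,e^{Z_{i-1}-Z_i}\le1$. Hence $\mathbb P(Z_{i-1}-Z_i\ge x/Q)\le e^{-x/Q}$, and we take a union bound over $i$.

(b) Lemma 5.5(b) gives
$$\mathbb P^*(Z_i=0)\le\mathbb P^*(Z_{i-1}=0)+\theta^2\,\mathbb E^*|A_i|^2.\tag{5.5}$$
Let $\beta=\binom Q{L-1}\theta^{L-1}\le\nu/n$. We use Lemma 5.5(c), independence across colors, and a union bound over the $L-1$ colors that cover each bin. This gives $\mathbb P^*(j\in A_i)\le\beta$, and $\mathbb P^*(j,j'\in A_i)\le\beta^2$ for $j\ne j'$. Thus $\mathbb E^*|A_i|^2\le\nu+\nu^2$. Sum (5.5) over $i$, use $Q\theta^2=a^2/Q$, and average over the colors. ∎

### 5.5. Completing the proofs

Throughout this subsection, $z=\log n$ and $n$ is large.

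#### Proof of Theorem 3.1

Let $x$ be the minimum in the statement. We may assume that $x>1$. Then $L=\lceil x\rceil$ satisfies
$$L\le2^{-21}\frac n{km},\qquad L\le\frac z{\log z}+1.$$
Choose $\epsilon=a=\kappa=1/4$ and $Q=4L$, so that $L\theta=1/16$. By (5.1), $Q\eta\le2^{-10}$. Lemma 5.4 then gives $\mathbb E[\Delta(j)\mid\mathcal F_n]\le1/32$.

Let $\mu=n/\big(16L(64L)^L\big)$. We have
$$\log\big(128L^2(64L)^L\big)\le\Big(\frac z{\log z}+3\Big)\log\frac{128z}{\log z}=z-(1+o(1))\frac{z\log\log z}{\log z}.$$
In particular, $\mu/(8L)\ge z^2$.

Consider the event $\mathcal H=\mathcal E_a\cap\{N_{\max}<L\}$, which belongs to $\mathcal F_n$. On $\mathcal H$, the set $K=\{j:X(j)>1/4\}$ satisfies $n/4+L|K|\ge n/2$. Hence $|K|\ge n/(4L)$.

Condition on $\mathcal F_n$, and suppose that $\mathcal H$ occurs. By Markov's inequality, each bin has $\Delta(j)>1/8$ with probability at most $1/4$. By Markov's inequality again, with probability at least $1/2$, at least half of the bins in $K$ have $\Delta(j)\le1/8$. These bins have $Y(j)-L\theta\ge1/16$. Since $(1-\kappa\theta)^Q\ge1-\kappa a\ge1/2$, Lemma 5.6 then gives
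$$\sum_j\pi_j\ge\frac n{8L}\cdot\frac12\,(64L)^{-L}=\mu.$$
For such a coloring, Chebyshev's inequality shows that $Z_0\ge\mu/2$ with probability at least $1-4/\mu\ge1/2$.

On the other hand, $Z_Q=0$ on $\mathcal H$, by (5.4). Proposition 5.7(a) therefore yields
$$\tfrac14\,\mathbb P(\mathcal H)\le\mathbb P(Z_0-Z_Q\ge\mu/2)\le4Le^{-\mu/(8L)}.$$
Together with Lemma 5.3, this gives
$$\mathbb P(N_{\max}<L)\le2e^{-n/8}+16Le^{-z^2}\le1/n.\qquad∎$$

#### Proof of Theorem 3.2

Let $L_n$ be the largest integer with $L_n!\le n$, so that $L_n\sim z/\log z$. We first consider $L\in\{L_n-1,L_n,L_n+1\}$. For these values, $2\le L\le z/2$ and $n/L!\le L_n(L_n+1)\le z^2$. Setting $\mu=n/(eL!)$, we will show that
$$\mathbb P(N_{\max}<L)\le e^{-\mu}+o(1).\tag{5.6}$$

Choose
$$\epsilon=z^{-2},\qquad a=z^{2/L},\qquad Q=\lceil z^{11}\rceil,\qquad\kappa=1.$$
Then $1<a\le2$ and $a\to1$. By (5.1) and the assumption $km\le nz^{-22}$,
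$$\ell\le2nz^{-20},\qquad Q\eta\le64z^{-7}.\tag{5.7}$$
The quantity $\nu$ in Proposition 5.7(b) is at most $z^5$.

*Step 1: a potential function.* Let $\phi(x)=(\min\{x^+,a\})^L$ and $\Psi=\sum_j\phi(X(j))$. The function $\phi$ is nondecreasing, with Lipschitz constant $La^{L-1}\le z^3$. For all $x\ge0$,
$$\phi(x)\ge1+L\big(\min\{x,a\}+L\,\mathbf 1\{x>a\}-1\big).$$
For $x\le a$, this is Bernoulli's inequality. For $x>a$, the right-hand side is at most $1+L+L^2\le z^2=\phi(x)$. Summing over the bins, we get
$$\Psi\ge(1-2\epsilon L)n\ge(1-1/z)n\qquad\text{on }\mathcal E_a\cap\{N_{\max}<L\}.\tag{5.8}$$

*Step 2: concentration.* Given $\mathbf S$, the variable $\Psi$ is a function of the independent vectors $X_1,\dots,X_B$. By (5.2), if one of them varies while the others are fixed, then $\Psi$ stays in an interval of length $z^3\ell$. The Efron–Stein inequality, $B\ell\le2n$, and (5.7) give
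$$\operatorname{Var}(\Psi\mid\mathbf S)\le Bz^6\ell^2\le4n^2z^{-14}.$$
Hence the event $\mathcal T=\{|\Psi-\mathbb E[\Psi\mid\mathbf S]|\le n/z\}$ has probability $1-o(1)$.

Let $\mathcal G=\{\mathbb E[\Psi\mid\mathbf S]\ge(1-2/z)n\}$. This event depends only on $\mathbf S$. By (5.8), it contains $\mathcal T\cap\mathcal E_a\cap\{N_{\max}<L\}$. Using Lemma 5.3, (5.4), and then Proposition 5.7(b), we obtain
$$\mathbb P(N_{\max}<L)\le\mathbb P(Z_Q=0,\ \mathcal G)+o(1)\le\mathbb P(Z_0=0,\ \mathcal G)+\frac8z+o(1).\tag{5.9}$$

*Step 3: the independent allocation.* Let $\Psi'=\sum_j\phi(Y(j)-L\theta)$. Since $\phi(X(j))=\phi(Y(j)+\Delta(j))$,
$$0\le\Psi-\Psi'\le z^3\sum_j\big(\Delta(j)+L\theta\big).$$
By Lemma 5.4 and (5.7), the right-hand side has expectation $O(nz^{-1/2})$. Thus it is at most $nz^{-1/4}$ with probability $1-o(1)$. On $\mathcal G\cap\mathcal T$ we have $\Psi\ge(1-3/z)n$. It follows that $\Psi'\ge(1-o(1))n$ on $\mathcal G$, outside an event of probability $o(1)$.

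By Lemma 5.6,
$$\mathbb P(Z_0=0\mid\mathcal F_n,\text{ colors})\le\exp\Big(-\sum_j\pi_j\Big)\le\exp\big(-(1-\theta)^Q\,\Psi'/L!\big).$$
Since $(1-\theta)^Q\to1/e$, we conclude that
$$\mathbb P(Z_0=0,\ \mathcal G)\le e^{-(1-o(1))\mu}+o(1).$$
Finally, $\sup_{y\ge0}|e^{-(1+\delta)y}-e^{-y}|\to0$ as $\delta\to0$. With (5.9), this proves (5.6).

*Step 4: comparison with random allocation.* Let $\lambda=1+n^{-1/3}$, and throw a Poisson number of uniform balls, with mean $\lambda n$. With probability $1-o(1)$, at least $n$ balls are thrown. The loads are independent Poisson variables with mean $\lambda$, and each is at least $L$ with probability $p=(1+o(1))/(eL!)$. Hence
$$\mathbb P(N^{\rm rand}_{\max}<L)\ge(1-p)^n-o(1)=e^{-\mu}-o(1).$$
Together with (5.6), this proves the theorem for the three values of $L$ considered.

If $L\ge L_n+2$, a union bound gives $\mathbb P(N^{\rm rand}_{\max}\ge L)\le n/L!\le1/(L_n+2)=o(1)$. If $L<L_n-1$, then (5.6) gives
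$$\mathbb P(N_{\max}<L)\le\mathbb P(N_{\max}<L_n-1)\le e^{-L_n/e}+o(1)=o(1).$$
The theorem follows in both cases. ∎

#### Proof of Theorem 3.3

The lower bound follows from $N_{\max}\ge1$, Theorem 3.1, and Lemma B.1.

For the upper bound, use random allocation if $n/(km)\ge z/\log z$. Otherwise, apply Proposition A.1 with $g=\lceil30n/(km)\rceil\le31z$. The resulting policy uses at most $m/2+O(z\log z)\le m$ bits. With probability $1-o(1)$, its maximum load is $O(1+n/(km)+\log\log n/\log k)$. ∎

## 6. Conclusions and future work

The optimal maximum load is, up to constants, the sum of the load achievable with unlimited memory and a penalty $n/(km)$, capped at the load of random allocation. Once $km$ is below $n$ by a large enough polylogarithmic factor, choices and memory give no asymptotic benefit.

Several questions remain.

(i) We have not determined the constant in front of $n/(km)$, and the exponent $22$ in Theorem 3.2 is not optimized.

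(ii) The threshold for placing $(1-\delta)n$ balls without collisions is $km=\Theta(n)$ [1]. Our results do not decide whether it has a sharp constant.

(iii) It would be interesting to find the corresponding tradeoff when there are many more balls than bins.

## Appendix A. A matching policy

**Proposition A.1.** *Let $2\le k\le n$, and let $1\le g\le31\log n$ be an integer. There is a deterministic policy with $k$ choices and at most $15n/(kg)+O(\log n\log\log n)$ bits of memory such that, with probability $1-o(1)$,*
$$N_{\max}=O\Big(g+\frac{\log\log n}{\log k}\Big).$$

*Proof.* The policy is a chain of *filters*, each with its own set of *open* bins. A ball is offered to the filters in order, always with the same $k$ choices. The first filter for which some choice is open places the ball in the first such choice. A ball rejected by all filters goes to its first choice.

*Window filters.* Let $u=n/k\ge1$ and $I=\lfloor\log_2\min\{k,16\log n\}\rfloor$. For $i\in[I]$, set
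$$c_i=\Big\lceil\frac u{2^ig}\Big\rceil,\qquad s_i=\Big\lfloor\frac{2^iu}{c_i}\Big\rfloor.$$
Since $c_i\le2u$, we have
$$1\le s_i\le4^ig,\qquad2^{i-1}u\le c_is_i\le2^iu\le n.$$

Arrange the bins on a cycle. Filter $i$ holds a window of $c_is_i$ consecutive bins, divided into $c_i$ cells of size $s_i$. Its open bins are those in unmarked cells, and it marks a cell whenever it places a ball there. As soon as $\lceil c_i/2\rceil$ cells are marked, it discards the window and takes a new, unmarked one. All windows of all filters, including the initial ones, are cut consecutively from the cycle by one common pointer.

Filter $i$ always has at least $2^{i-2}u$ open bins. Given the past, the probability that none of the choices is open is at most $p_i=\exp(-2^{i-2})$. Let $p_0=1$, and let $n_i$ be the number of balls that reach filter $i$. By (2.3), with probability $1-o(1)$ we have $n_i\le np_{i-1}+n^{2/3}$ for all $i\le I$.

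Each discarded window of filter $i$ has received at least $c_i/2$ balls. Using $4^I=O(\log^2n)$, the total length of all windows is therefore at most
$$\sum_{i\le I}(c_is_i+2s_in_i)\le2n+2g\sum_{i\le I}4^i\big(np_{i-1}+n^{2/3}\big)=O(gn).$$
So the pointer goes around the cycle $O(g)$ times. A window puts at most one ball in each of its bins, and hence the window filters contribute $O(g)$ to the maximum load.

If $k\ge16\log n$, then $p_I\le n^{-2}$. With probability $1-o(1)$, every ball is then placed by a window filter, and we use no other filters.

*Sparse filters.* If $k<16\log n$, then $p_I\le e^{-k/8}$, and we append further filters. Partition the bins into $d=\lceil n/g\rceil$ fixed cells of size at most $g$. Define
$$\beta_1=k^{-2},\qquad\beta_{i+1}=\beta_i^{3k/4},\qquad b_i=\lceil\beta_in/g\rceil.$$
Let $J$ be the first index with $\beta_J\le1/n$. We have $\beta_{i+1}\le\beta_i/2$. Since $3k/4\ge\sqrt k$, we also have $\beta_i\le\exp(-k^{(i-1)/2})$. Thus $J\le2+2\log\log n/\log k$.

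Sparse filter $i\in[J]$ keeps its own marks on the $d$ cells. Its open bins are those in unmarked cells. It marks a cell when it places a ball there, and erases all its marks as soon as there are $b_i$ of them.

At most $\beta_in$ bins are closed for this filter when a ball arrives. Given the past, all choices are closed with probability at most $\beta_i^k=\beta_{i+1}^{4/3}$. The last filter never rejects, because $b_J=1$.

Let $n'_i$ be the number of balls that reach sparse filter $i$. By (2.3),
$$\mathbb P\big(n'_1>ne^{-k/8}+b_1\big)\le\frac{g^2k^4}n,$$
and, for $i\ge2$,
$$\mathbb P\big(n'_i>n\beta_i^{4/3}+b_i\big)\le\frac{n\beta_i^{4/3}}{b_i^2}\le n\Big(\frac{\beta_i}{b_i}\Big)^{4/3}\le\frac{g^{4/3}}{n^{1/3}}.$$
With probability $1-o(1)$, none of these events occurs. Between erasures, a filter puts at most one ball in any bin. The sparse filters therefore contribute at most
$$\sum_{i\le J}\Big(\frac{n'_i}{b_i}+1\Big)\le gk^2e^{-k/8}+g\sum_{i\ge2}\beta_i^{1/3}+2J=O(g+J).$$

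*Memory.* The marks of the window filters take $\sum_ic_i\le n/(kg)+I$ bits. The window positions and the pointer take $(I+1)\lceil\log_2n\rceil$ bits.

The state of sparse filter $i$ is a set of at most $\beta_id$ cells. There are at most $2^{d\,h(\beta_i)}$ such sets, where $h$ is the binary entropy function, and $h(\beta)\le2\sqrt\beta$. Together, these filters take at most
$$J+2d\sum_i\sqrt{\beta_i}\le J+\frac{7d}k\le J+\frac{14n}{kg}$$
bits. Since $I,J=O(\log\log n)$, the memory bound follows. ∎

## Appendix B. The lower bound with unlimited memory

The following estimate is a weak form of the lower bound of Azar, Broder, Karlin and Upfal [3]. We include the argument because we need it uniformly in $k$.

**Lemma B.1.** *For $k\ge2$, every policy satisfies $N_{\max}\ge\lfloor\log\log n/(2\log k)\rfloor$ with probability $1-o(1)$.*

*Proof.* Call the right-hand side $L$, and assume that $L\ge1$. Let $\gamma_0=1$ and $\gamma_{i+1}=\gamma_i^k/(4L^2)$. Since $k^L\le\sqrt{\log n}$, we have $\gamma_i\ge(4L^2)^{-k^L}=n^{-o(1)}$ for all $i\le L$.

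Consider $L$ consecutive phases of $\lfloor n/L\rfloor$ balls. Let $T_i$ be the set of bins with load at least $i$ after phase $i$, with $T_0=[n]$. Suppose that $|T_i|\ge\gamma_in$. Given the past, the number of balls in phase $i+1$ whose choices all lie in $T_i$ is binomial, with mean at least $2L\gamma_{i+1}n$. By Chebyshev's inequality, it is at least $L\gamma_{i+1}n$, except with probability $n^{-1+o(1)}$.

Either $L$ of these balls share a bin, or they occupy at least $\gamma_{i+1}n$ bins, all of which belong to $T_{i+1}$. By induction, with probability $1-o(1)$, either some bin receives $L$ balls along the way or $T_L\neq\emptyset$. In both cases $N_{\max}\ge L$. ∎

## References

[1] N. Alon, O. Gurel-Gurevich and E. Lubetzky. Choice-memory tradeoff in allocations. *Ann. Appl. Probab.* 20 (2010), 1470–1511.

[2] N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42 (1995), 844–856.

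[3] Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. *SIAM J. Comput.* 29 (1999), 180–200.

[4] I. Benjamini and Y. Makarychev. Balanced allocation: Memory performance tradeoffs. *Ann. Appl. Probab.* 22 (2012), 1642–1649.

[5] V. H. de la Peña and E. Giné. *Decoupling: From Dependence to Independence.* Springer, 1999.

[6] D. Gamarnik, J. N. Tsitsiklis and M. Zubeldia. A lower bound on the queueing delay in resource constrained load balancing. *Ann. Appl. Probab.* 30 (2020), 870–901.

[7] G. H. Gonnet. Expected length of the longest probe sequence in hash code searching. *J. ACM* 28 (1981), 289–304.

[8] J. Kamp, A. Rao, S. Vadhan and D. Zuckerman. Deterministic extractors for small-space sources. *J. Comput. System Sci.* 77 (2011), 191–220.

[9] B. Menuhin and M. Naor. Shuffling cards when you are of very little brain: Low memory generation of permutations. arXiv:2505.01287, 2025.
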